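# One Set Variable Suffices for 2-Stack Visibly Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollig proved that 2-stack visibly pushdown automata recognize exactly the sets of nested words that are definable in existential monadic second-order logic. The number of set variables in his sentences grows with the automaton.

We show that one set variable and two individual variables always suffice, so that the whole logic collapses to this fragment. Neither number can be lowered, and the quantified set can be chosen arbitrarily sparse. For an automaton with $s$ states and a budget of $k$ set variables, the first-order part only has to inspect positions at distance $O(1+(\log s)/k)$, which is optimal. The normal form extends to any number of stacks on every class of nested words that excludes a minor. We also show that the converse translation, from logic to automata, has a fourfold exponential cost.

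Finally, we obtain the corresponding normal form for Büchi automata.

## 1. Introduction

The usual translation of an automaton into monadic second-order logic guesses a run, using more set variables as the number of states grows. Whether this growth is necessary depends on the structures at hand. Thomas showed that, over strings, one existential set variable can do the work of any number of them [16]. Matz proved the same for pictures [12]. Over arbitrary finite graphs, in contrast, the number of set variables yields a strict hierarchy, as shown by Otto [13].

In a visibly pushdown automaton [2], the input letter dictates the stack operation. An input can therefore be regarded as a *nested word*, in which every push is linked to the pop that undoes it. La Torre, Madhusudan, and Parlato studied such automata with several stacks under a bound on the number of phases [10]. Bollig dropped this bound for two stacks. His main theorem says that the automata then have precisely the power of existential monadic second-order logic, EMSO [4].

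We sharpen this theorem to its minimal form with respect to variables. Every language recognized by a 2-stack visibly pushdown automaton, and hence every EMSO-definable language, is defined by a sentence
$$\exists X\,\forall x\,\chi(x,X),$$
where $\chi$ is a local first-order formula that uses two individual variables and no equality. We determine, up to a constant factor, the radius that $\chi$ needs for any given number of set variables. We also replace the elementary size bound in Bollig's theorem by a tight bound of four exponentials.

Strings and pictures can be cut into intervals or squares, each large enough to store the states on its border. Nested words admit no such partition in general. They can encode binary trees, and a connected set of inner nodes of a binary tree has more outgoing edges than nodes.

The closest results beyond strings and pictures come from distributed computing. Balliu et al. solve locally checkable problems with one bit of sparse advice per node, on graphs of subexponential growth equipped with identifiers [3]. From their work we take the plan of removing clusters one after another, storing boundary values inside them, and completing each cluster by exhaustive search. Filtser and Fischer use low-diameter decompositions to trade certificate size for radius on minor-free graphs [8], but their certificates have an additive term logarithmic in the size of the graph. In our setting, growth is exponential, there are no identifiers, and only one bit per position is available.

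Two observations overcome these obstacles. First, a cluster only has to store the part of its boundary that was created when it was removed. It can afford explicit pointers to that part, so the order of removal never has to be reconstructed. Second, moves along the edges of a nested word are reversible. A single marked position per cluster therefore gives all its positions distinct names, and a two-variable formula can compute these names.

The construction applies to any number of stacks as long as the nested words exclude a fixed minor. We do not settle whether one set variable suffices for unrestricted nested words with three or more stacks.

**Outline of the paper.** Section 2 recalls the automata. Section 3 introduces the logic and the decompositions we use. The main result is stated and proved in Section 4. Section 5 contains the lower bounds, and Section 6 treats infinite words. Section 7 lists open problems.

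## 2. Multi-Stack Nested-Word Automata

We write $[n]=\{1,\ldots,n\}$. Logarithms are to base 2.

A *$K$-stack call-return alphabet* is a finite nonempty set $\Sigma$ in which every letter is either a call of one of $K$ stacks, a return of one of them, or internal.

**Definition 2.1.** A *nested word* is a structure $W=([n],\lessdot,\mu,\lambda)$ with $n\ge1$, successor relation $\lessdot$, and labeling $\lambda:[n]\to\Sigma$. We have $(i,j)\in\mu$ iff $i<j$, the letters $\lambda(i)$ and $\lambda(j)$ are a call and a return of the same stack, and the calls and returns of that stack strictly between $i$ and $j$ form a balanced bracket sequence.

Calls and returns may be unmatched. Since $\lambda$ determines $\mu$, we identify a nested word with its string of letters.

The graph $G(W)$ has the positions as vertices and the pairs in $\lessdot\cup\mu$ as undirected edges. Its degree is at most 3. For $K=2$ it is planar: place the positions on a line and give each stack one side of the line.

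**Definition 2.2.** A *multi-stack nested-word automaton* (MNWA) is a tuple $\mathcal B=(Q,\delta_1,\delta_2,Q_I,F)$, where $Q$ is a finite nonempty set of states, $Q_I,F\subseteq Q$, $\delta_1\subseteq Q\times\Sigma\times Q$, and $\delta_2\subseteq Q\times Q\times\Sigma\times Q$.

An *annotation* of $W$ assigns a pair $\sigma(i)=(p_i,q_i)\in Q^2$ to each position. It is *accepting* if the following hold:

- **(A1)** If $i$ has no predecessor, then $p_i\in Q_I$. If $i$ has no successor, then $q_i\in F$.
- **(A2)** If $i\lessdot j$, then $q_i=p_j$.
- **(A3)** If $(i,j)\in\mu$, then $(q_i,p_j,\lambda(j),q_j)\in\delta_2$.
- **(A4)** If $j$ is not a matched return, then $(p_j,\lambda(j),q_j)\in\delta_1$.

The automaton accepts the nested words that have an accepting annotation.

An annotation is a run in the sense of [4], with each position recording the states both before and after it. In this form, every condition concerns a single position or a single edge of $G(W)$.

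MNWA are effectively equivalent to multi-stack visibly pushdown automata [4, Section 2]. For two stacks, we call the two models 2NWA and 2VPA.

## 3. Logic, Views, and Decompositions

### 3.1. Existential Monadic Second-Order Logic

The atomic formulas are $\lambda(x)=a$, $x\lessdot y$, $\mu(x,y)$, $x=y$, and $x\in X$. An EMSO sentence has the form $\exists X_1\ldots\exists X_k\,\psi$, where the *kernel* $\psi$ is first-order. The length of a formula is its number of symbols, with each variable counting as one symbol.

**Theorem 3.1** (Bollig [4, Section 4]). *Over a 2-stack alphabet, a set of nested words is recognized by a 2VPA iff it is EMSO-definable. Both translations are effective.*

A *marking* of $W$ is a tuple $\bar X=(X_1,\ldots,X_k)$ of sets of positions. It is *$d$-sparse* if $|i-j|\ge d$ for all distinct $i,j\in X_1\cup\dots\cup X_k$.

The *$r$-sphere* around $i$ is the substructure induced by the positions at distance at most $r$ from $i$ in $G(W)$, with $i$ distinguished. We use Hanf's theorem in the following form.

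**Theorem 3.2** ([7, Theorem 2.4.1]). *Let $\psi(\bar X)$ be a kernel of quantifier rank at most $m$. Put $R=3^m$ and $N=3\cdot2^R$, so that every $R$-sphere has fewer than $N$ elements. Whether $(W,\bar X)$ satisfies $\psi$ depends only on the number of occurrences of each isomorphism type of marked $R$-sphere, counted up to $mN+1$.*

### 3.2. Views

There are three *moves*: to the successor, to the predecessor, and to the $\mu$-partner. Each is an injective partial map on positions, and its inverse is again a move. For a string $w$ of moves, $i\cdot w$ denotes the position reached from $i$, if it exists.

The *$r$-view* of $i$ in $(W,\bar X)$ is the partial map
$$w\longmapsto\bigl(\lambda(i\cdot w),\ \{h\in[k]\mid i\cdot w\in X_h\}\bigr),\qquad |w|\le r.$$
Unlike a sphere, a view does not say whether two walks end at the same position. Note that the $(r+r')$-view of $i$ determines the $r'$-view of $i\cdot w$ whenever $|w|\le r$.

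For a move $e$, let $E_e(x,y)$ be the corresponding formula among $x\lessdot y$, $y\lessdot x$, and $\mu(x,y)\vee\mu(y,x)$. If $\alpha(x)$ is $\lambda(x)=a$ or $x\in X_h$, define
$$\langle\varepsilon\rangle\alpha(x)=\alpha(x),\qquad \langle ew\rangle\alpha(x)=\exists y\,\bigl(E_e(x,y)\wedge\langle w\rangle\alpha(y)\bigr),$$
exchanging the roles of $x$ and $y$ in the inner formula.

A *view formula of radius $r$* is a Boolean combination of formulas $\langle w\rangle\alpha(x)$ with $|w|\le r$. It uses only the individual variables $x,y$ and no equality. For fixed $\Sigma$ and $k$ there are finitely many $r$-views, and each is described by a conjunction of formulas $\langle w\rangle\alpha(x)$ and their negations. Hence every set of $r$-views is defined by a view formula of radius $r$.

### 3.3. Decomposable Nested Words

The *inner diameter* of a set of vertices is the diameter of the subgraph it induces. In particular, a set of finite inner diameter is connected.

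**Definition 3.3.** Let $f$ be a function on the positive integers with values in $\mathbb N$. A nested word is *$f$-decomposable* if, for every $t\ge1$ and every nonempty finite set $S$ of positions, there is a nonempty $P\subseteq S$ of inner diameter at most $f(t)$ such that at most $|P|/t$ edges join $P$ to $S\setminus P$.

We need the following consequence of the strong-diameter padded decompositions of Abraham et al.

**Theorem 3.4** ([1]). *For every $h$ there is a positive integer $c$ with the following property. For every $\Delta\ge1$, the vertices of any finite graph without a $K_h$ minor can be partitioned into sets of inner diameter at most $\Delta$, such that at most a fraction $c/\Delta$ of the edges join different sets.*

**Lemma 3.5.** *If $G(W)$ has no $K_h$ minor, then $W$ is $f$-decomposable for $f(t)=3ct$, with $c$ as in Theorem 3.4. In particular, one linear function $f$ works for all nested words with two stacks.*

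*Proof.* Apply Theorem 3.4, with $\Delta=3ct$, to the subgraph induced by $S$. This subgraph has at most $3|S|/2$ edges, so at most $|S|/(2t)$ edges join different parts. Summed over all parts, the numbers of outgoing edges total at most $|S|/t$. Some part $P$ therefore has at most $|P|/t$ outgoing edges. For the last assertion, recall that planar graphs have no $K_5$ minor. ∎

## 4. 2-Stack Visibly Pushdown Automata vs. Logic with One Set Variable

### 4.1. The Main Result

The central fact is that some accepting annotation can be computed locally from a sparse marking, however large the automaton is.

**Proposition 4.1.** *Let $\mathcal B$ be an MNWA with $s$ states, let $k,d\ge1$, and let $f$ be as in Definition 3.3. Put*
$$L=13d,\qquad \ell=\lceil\log(6L)\rceil+4L\lceil\log s\rceil,\qquad t=\lceil(\ell+1)/k\rceil,$$
$$D=f(14L^2t)+4L,\qquad r=3D+5L+2.$$
*There is a map $g$ from $r$-views to $Q^2$, computable from $\mathcal B,k,d,D$, with the following property. Every $f$-decomposable nested word accepted by $\mathcal B$ has a $d$-sparse marking $(X_1,\ldots,X_k)$ for which applying $g$ at every position yields an accepting annotation.*

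We first derive the consequences of this proposition and prove it in Section 4.2.

**Theorem 4.2.** *For a set $\mathcal L$ of nested words over a 2-stack alphabet, the following are equivalent:*

1. *$\mathcal L$ is recognized by a 2VPA.*
2. *$\mathcal L$ is EMSO-definable.*
3. *$\mathcal L$ is defined by a sentence $\exists X\,\forall x\,\chi$, where $\chi$ is a view formula. In particular, the only variables are $X$, $x$, and $y$.*

*Moreover, for every $d\ge1$ there is a constant $c_d$, independent of the alphabet, such that the following holds. Given a 2NWA with $s$ states and $k\ge1$, one can compute an equivalent sentence $\exists X_1\ldots\exists X_k\,\forall x\,\chi$ in which $\chi$ is a view formula of radius at most*
$$c_d\Bigl(1+\frac{\log s}{k}\Bigr).$$
*Every model of this sentence has a $d$-sparse witnessing marking.*

*Proof.* Clearly (3) implies (2), and (2) implies (1) by Theorem 3.1. It remains to prove the quantitative statement, whose case $k=1$ shows that (1) implies (3).

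Take the linear function $f$ from Lemma 3.5, and take $g$ and $r$ from Proposition 4.1. The $(r+1)$-view of a position $i$ determines the values of $g$ at $i$ and at its neighbors. It also determines their letters and the edges incident with $i$. Thus there is a view formula $\chi(x)$ of radius $r+1$ saying that the values of $g$ satisfy all instances of (A1)–(A4) that involve $x$.

If any marking satisfies $\forall x\,\chi$, then $g$ produces an accepting annotation, so the word is accepted. Conversely, every accepted word has a $d$-sparse marking that satisfies $\forall x\,\chi$, by Proposition 4.1.

For fixed $d$, we have $t=O(1+(\log s)/k)$. As $f$ is linear, the same bound holds for $r+1$. ∎

**Corollary 4.3.** *Over a 2-stack alphabet, the following hold.*

1. *A 2NWA can be translated in polynomial time into an EMSO sentence with one set variable, if additional individual variables are allowed.*
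2. *In any sentence consisting of blocks of set quantifiers followed by a kernel, the innermost block can be replaced by a single quantifier of the same kind, after changing the kernel.*

*Proof.* (1) Take $k=d=1$. The views in question have $3^{O(1+\log s)}$ entries, which is polynomial in $s$. The procedure for $g$ in Section 4.2.3 runs in space polynomial in the sizes of the view and the automaton.

The construction of Stockmeyer and Meyer [14] converts a polynomial-space computation, in polynomial time, into a quantified Boolean formula whose free variables are the input bits. Apply it to the test expressed by $\chi$, and substitute the formulas $\langle w\rangle\alpha(x)$ for the input bits. Simulate each quantified Boolean variable by an individual variable $z$, read as true iff $z=x$. This is correct on words with at least two positions. The accepted words of length one can be listed separately.

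(2) Regard the outer set variables as part of the letters, and apply Theorem 4.2 over the enlarged alphabet. If the innermost block is universal, apply it to the negation. ∎

For more stacks we obtain the following. By Lemma 3.5, it covers every class that excludes a fixed minor.

**Theorem 4.4.** *Let $K$ be arbitrary, and let $\mathcal C$ be a class of nested words over a $K$-stack alphabet that are all $f$-decomposable for the same $f$. Relative to $\mathcal C$:*

1. *every MNWA is equivalent to a sentence $\exists X\,\forall x\,\chi$ with $\chi$ a view formula;*
2. *every EMSO sentence is equivalent to one with a single set variable.*

*Proof.* The construction of $\chi$ in the proof of Theorem 4.2 establishes (1).

For (2), consider a sentence $\exists X_1\ldots\exists X_k\,\psi$, and take $R$ from Theorem 3.2. Obtain $W^+$ from $W$ by adding to each letter the type of the unmarked $R$-sphere around its position.

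We describe an MNWA that reads $W^+$. At each position $i$, it guesses a table $\tau_i$ that maps the strings of at most $R$ moves to subsets of $[k]$. Along the edges it checks that
$$\tau_i(ew)=\tau_{i\cdot e}(w)\qquad\text{whenever $i\cdot e$ exists and $|w|<R$.}$$
By induction on $|w|$, this forces $\tau_i(w)=\tau_{i\cdot w}(\varepsilon)$ whenever $i\cdot w$ exists. So the tables describe the marking given by the values $\tau_i(\varepsilon)$, and every marking arises in this way. The extended letter and the table at $i$ together determine the marked $R$-sphere around $i$. The automaton counts these spheres up to the threshold in Theorem 3.2 and accepts iff the counts imply $\psi$.

Since $G(W^+)=G(W)$, part (1) applies to this automaton and the class $\{W^+\mid W\in\mathcal C\}$. In the resulting sentence, replace each test for an extended letter by its first-order definition in $W$. ∎

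For example, fix $K$ and $p$. A word has $p$ *phases* if it is a concatenation of at most $p$ factors, each containing returns of only one stack. These words have bounded tree-width [11] and hence exclude a minor. On them, every monadic second-order sentence is equivalent to an automaton [10]. Thus, on $p$-phase words, *full* monadic second-order logic collapses to one existential set variable and two individual variables.

### 4.2. Proof of Proposition 4.1

Let $W$ be an $f$-decomposable nested word with an accepting annotation $\sigma$. Fix linear orders on $Q$ and on the three moves.

The $r$-view of a position reveals whether $W$ has fewer than $L$ positions. If so, it determines both $W$ and the position. In that case we use the empty marking and let $g$ follow the lexicographically first accepting annotation. From now on, $W$ has at least $L$ positions.

#### 4.2.1. Pieces and Separators

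Cut $W$ into consecutive intervals, called *blocks*. All blocks have length $L$, except that the last has length between $L$ and $2L-1$. Two distinct blocks are *adjacent* if an edge of $G(W)$ joins them. Let $H$ be the resulting graph on the blocks.

**Claim 4.5.** *Every nonempty finite set $\mathcal S$ of blocks has a nonempty subset $\mathcal P$ such that $\bigcup\mathcal P$ has inner diameter at most $D$, and at most $|\mathcal P|/t$ blocks of $\mathcal S\setminus\mathcal P$ are adjacent to a block of $\mathcal P$.*

*Proof.* Apply Definition 3.3 to $S=\bigcup\mathcal S$ with parameter $14L^2t$, obtaining a set $P$. Let $\mathcal P$ consist of the blocks that meet $P$. Every position of such a block reaches $P$ in at most $2L$ steps within the block. This gives the bound on the inner diameter.

Let $b$ be the number of edges between $P$ and $S\setminus P$. Since $|P|\le2L|\mathcal P|$, we have $b\le|\mathcal P|/(7Lt)$.

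A block of $\mathcal P$ that is not contained in $P$ contains one of these $b$ edges. So there are at most $b$ such blocks, and each is incident with at most $6L$ edges. An edge from a block contained in $P$ to a block of $\mathcal S\setminus\mathcal P$ is itself one of the $b$ edges. Hence at most $6Lb+b\le7Lb\le|\mathcal P|/t$ blocks of $\mathcal S\setminus\mathcal P$ are adjacent to $\mathcal P$. ∎

A *layout* declares some blocks to be *separators* and assigns to each separator an adjacent non-separator block, its *keeper*. The connected components of $H$ after deletion of the separators are called *pieces*. We require, for every piece $\mathcal P$, that

- **(L1)** $\bigcup\mathcal P$ has inner diameter at most $D$, and
- **(L2)** at most $|\mathcal P|/t$ separators have their keeper in $\mathcal P$.

Note that a piece may be adjacent to many more separators than it keeps.

**Claim 4.6.** *$W$ has a layout.*

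*Proof.* Start with the set $\mathcal S$ of all blocks and choose $\mathcal P$ by Claim 4.5. Declare its neighbors in $\mathcal S\setminus\mathcal P$ to be separators, and give each of them an adjacent keeper in $\mathcal P$. Remove $\mathcal P$ and these separators from $\mathcal S$. Repeat until $\mathcal S$ is empty.

Each chosen set is connected, and none is adjacent to a set chosen later. The chosen sets are therefore exactly the pieces. They satisfy (L1) and (L2) by Claim 4.5. ∎

#### 4.2.2. The Construction of the Marking

Fix a layout. In every piece, choose one block as the *root block* and call its first position the *root*.

**Names.** A walk is *inner* if it visits no separator. An inner walk that starts in a piece stays in that piece. The *name* of a position $v$ in a piece is the first string of moves, ordered by length and then lexicographically, that describes an inner walk from $v$ to a root. By (L1), the name exists and has length at most $D$.

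Distinct positions of the same piece have distinct names. Indeed, if $v$ and $v'$ both have the name $w$, then $v\cdot w$ and $v'\cdot w$ both equal the unique root of the piece. Since moves are injective, $v=v'$.

We order the positions of a piece by their names, and its blocks by the names of their first positions.

**Records.** Let $C$ be a separator with keeper $B$. Choose $v\in B$ and a move $e$ such that $v\cdot e\in C$. The *record* of $C$ consists of

- a *pointer*, giving the offset of $v$ in $B$ and the move $e$, and
- the values of $\sigma$ on $C$ from left to right, padded to $2L$ entries.

There are at most $6L$ pointers, so a record can be written with exactly $\ell$ bits.

The *text* of a piece $\mathcal P$ is formed by going through its blocks in order. For each block $B$, write the records of the separators kept by $B$, each preceded by the bit 1, and then write the bit 0. By (L2) and the choice of $t$, the text has length at most
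$$|\mathcal P|+(\ell+1)\frac{|\mathcal P|}{t}\le(k+1)|\mathcal P|.$$
Pad it with zeros to exactly this length, and distribute it over the blocks in order. Each block receives $k+1$ *data bits*. As records have a fixed length, the padded text determines the records and the keeper of each.

**Marks.** Give each block a *tag* $\theta\in[9]$. Separators have tag 9. For any other block, the tag is a number in $[8]$ that encodes its first two data bits and whether it is a root block.

If a block starts at position $p$ and has tag $\theta$, put the three positions
$$p,\qquad p+d,\qquad p+(\theta+2)d$$
into $X_1$. They lie in the block because $11d<L$. For a non-separator block, encode the remaining $k-1$ data bits by the membership of $p$ in $X_2,\ldots,X_k$. No other positions are marked.

Within a block, the gaps between consecutive elements of $X_1$ are $d$ and $(\theta+1)d\ge2d$. The gap to the first mark of the next block is at least $L-11d=2d$. Thus the marking is $d$-sparse, and
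$$p\text{ starts a block}\iff p\in X_1\text{ and }p+d\in X_1.$$
Consequently, the $3L$-view of a position determines its offset in its block, the length and tag of the block, and the data bits of the block.

#### 4.2.3. Views Determine an Accepting Annotation

We define $g$ by the following procedure, which reads nothing but a view. On views where a step cannot be carried out, $g$ returns a fixed default value. We show that every step succeeds for the marking just constructed.

**Step 1: Reconstructing a piece.** Let $i$ lie in a piece, and let $U$ be the set of positions of that piece.

The $(D+3L)$-view of any $v\in U$ determines its name. Indeed, for each walk of length at most $D$ from $v$, it reveals whether the walk is inner and whether it ends at a root.

By (L1), the inner walks of length at most $D$ from $i$ reach exactly the positions of $U$. Two of them have the same endpoint iff their endpoints have the same name. Therefore, with $r_1=2D+3L+1$, the $r_1$-view of $i$ determines:

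- the names of all positions in $U$, each with a walk of length at most $D$ that leads to it from $i$;
- the letter and the block information of each named position;
- for each named position and each move, whether the move is undefined, enters a separator, or stays in $U$, and in the last case the name of its target.

This yields the ordered list of the blocks of the piece. Hence it yields the text and all its records.

**Step 2: Recovering $\sigma$ on a separator.** Let $j$ lie in a separator $C$. Consider each $j'\in C$ and each move $e$ for which $v=j'\cdot e$ exists and lies in a piece. Perform Step 1 at $v$. Among the records kept by the block of $v$, look for one whose pointer consists of the offset of $v$ and the inverse of $e$.

Any such pointer leads to $j'$, so the record is that of $C$. At least one pair $(j',e)$ succeeds, namely the one corresponding to the edge chosen for the record of $C$. Read $\sigma(j)$ from this record, using the offset of $j$ in $C$, and output it.

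This step uses only the $r_2$-view of $j$, where $r_2=r_1+2L$.

**Step 3: Completing a piece.** Let $i\in U$ as in Step 1. Reconstruct the piece. Every position outside $U$ that is adjacent to $U$ lies in a separator and is reached from $i$ by a known walk of length at most $D+1$. Use Step 2 to recover $\sigma$ at all these positions. This requires a view of radius
$$D+1+r_2=3D+5L+2=r.$$

Call a map $U\to Q^2$ *admissible* if, together with the recovered values, it satisfies every instance of (A1)–(A4) that involves a position of $U$. Admissibility can be tested from the information collected. An admissible map exists, namely $\sigma|_U$.

Enumerate all maps $U\to Q^2$. Among the admissible ones with the largest number of positions whose second component is in $F$, select the lexicographically first, using the order of the names. Output its value at $i$. (The preference for $F$ is needed only in Section 6.)

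**Correctness.** The map selected in Step 3 depends on the piece but not on $i$. Hence the annotation $\sigma'$ produced by $g$ agrees with $\sigma$ on the separators and is admissible on each piece.

Every instance of (A1)–(A4) concerns one position or one edge, and no edge joins two different pieces. If an instance involves only separator positions, it holds because it holds for $\sigma$. Otherwise it involves exactly one piece and holds by admissibility. Thus $\sigma'$ is accepting, which proves Proposition 4.1. ∎

## 5. Lower Bounds

### 5.1. Variables and Radius

Fix a letter $a$, and let $\mathcal L_s$ be the set of words $a^n$ with $n$ a positive multiple of $s$. These words have no $\mu$-edges, and $\mathcal L_s$ is recognized by a 2NWA with $s$ states. The next proposition shows that Theorem 4.2 is optimal in both numbers of variables and, up to a constant factor, in the radius.

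**Proposition 5.1.**

1. *$\mathcal L_2$ is not definable without set variables. Nor is it definable by an EMSO sentence with only one individual variable.*
2. *Suppose that $\exists X_1\ldots\exists X_k\,\forall x\,\chi$ defines $\mathcal L_s$, and that the truth of $\chi$ depends only on the marked $r$-sphere around $x$. Then $k(2r+1)\ge\log s$.*

*Proof.* (1) By Theorem 3.2, a first-order sentence cannot distinguish $a^n$ from $a^{n+1}$ once $n$ is large.

With only one individual variable, the binary atoms are $x=x$, $x\lessdot x$, and $\mu(x,x)$, and their truth values are constant. The truth of the kernel on a marking of $a^n$ then depends only on which membership patterns occur. Repeating a pattern turns a witness for $a^2$ into a witness for $a^3$.

(2) Put $M=2^{k(2r+1)}$. Choose a multiple $n$ of $s$ with $n\ge M+2r+1$, and a witnessing marking of $a^n$. Among the positions $r+1,\ldots,r+1+M$, there are two, say $i<j$, whose windows of radius $r$ carry the same marks.

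Delete the positions $i+1,\ldots,j$. The new marked word agrees with the old one up to position $i+r$. Its suffix from position $i-r$ equals the old suffix from position $j-r$. Hence each of its $r$-spheres already occurred in the old word, and it satisfies $\forall x\,\chi$. It follows that $s$ divides $j-i$, so $s\le M$. ∎

### 5.2. The Size of the Automata

Let $\exp_0(m)=m$ and $\exp_{j+1}(m)=2^{\exp_j(m)}$. The upper bound below comes from counting the states in Bollig's construction. The lower bound adapts the method of comparing trees by short formulas used by Frick and Grohe [9] and by Bollig and Kuske [5].

**Theorem 5.2.** *Over a fixed 2-stack alphabet, every EMSO sentence of length $m$ has an equivalent 2NWA with $\exp_4(O(m))$ states. Over a suitable fixed alphabet, there are first-order sentences of length $O(m)$ for which every equivalent 2NWA has at least $\exp_4(m)$ states.*

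*Proof.* For the upper bound, take $R$ and $N=\exp_2(O(m))$ from Theorem 3.2. A marked sphere is specified by giving, for each of its fewer than $N$ positions, the letter, the marks, and the targets of the three moves. So the number $T$ of sphere types is at most $\exp_3(O(m))$.

The sphere automaton of [4, Section 4.2] accepts every word, and each of its accepting runs reports the $R$-sphere at every position. Its states are sets of spheres, each equipped with one of its positions and one of at most $4N^2+1$ colors. Over the marked alphabet, it therefore has at most $2^{TN(4N^2+1)}$ states. Adding a counter for each sphere type multiplies this by $(mN+2)^T$. Projecting away the marks adds no states, and eliminating the automaton's auxiliary calling states costs a factor of 9 [4, Section 2]. The total is $\exp_4(O(m))$.

For the lower bound, use a call $a$ and a return $\bar a$ of the first stack, and internal letters $0,1,\mathtt l,\mathtt r$. Encode complete binary trees with labeled leaves by
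$$\mathcal T_0=\{0,1\},\qquad \mathcal T_{h+1}=\{a\,u\,\bar a\,v\mid u,v\in\mathcal T_h\}.$$
For $h=2^m$, we have $|\mathcal T_h|=\exp_3(m)$. The formulas
$$C_0(x,y)=x\lessdot y,\qquad C_1(x,y)=\exists z\,(\mu(x,z)\wedge z\lessdot y)$$
lead from the first position of a tree to the first positions of its two subtrees. Define
$$P_0(x,y,x',y')=\bigvee_{b\in\{0,1\}}\bigl(C_b(x,y)\wedge C_b(x',y')\bigr),$$
$$P_{j+1}(x,y,x',y')=\exists z\,\exists z'\,\forall\bar u\,\Bigl(\bigl(\bar u=(x,z,x',z')\vee\bar u=(z,y,z',y')\bigr)\to P_j(\bar u)\Bigr),$$
where $\bar u$ is a quadruple of fresh variables. The formula $P_m$ has length $O(m)$. It says that $y$ and $y'$ are reached from $x$ and $x'$ by the same sequence of $2^m$ child steps. Therefore two trees from $\mathcal T_h$ that start at $x$ and $x'$ are equal iff
$$\forall y\,\forall y'\,\bigl(P_m(x,y,x',y')\to(\lambda(y)=0\leftrightarrow\lambda(y')=0)\bigr).$$
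Using this formula, let $\varphi_m$ say that every tree following an $\mathtt l$ equals some tree following an $\mathtt r$, and vice versa. Its length is $O(m)$.

For $A\subseteq\mathcal T_h$, let $u_A$ consist of the letter $0$ followed by all strings $\mathtt l w$ with $w\in A$. Let $v_A$ be the concatenation of all strings $\mathtt r w$ with $w\in A$. Then $u_Av_B$ satisfies $\varphi_m$ iff $A=B$.

Take a 2NWA equivalent to $\varphi_m$, and fix an accepting annotation of each $u_Av_A$. No $\mu$-edge joins the two factors. So if the annotations for distinct $A$ and $B$ reached the same state after the first factor, they could be combined into an accepting annotation of $u_Av_B$. Hence there are at least $2^{|\mathcal T_h|}=\exp_4(m)$ states. ∎

## 6. Büchi 2-Stack Visibly Pushdown Automata

Infinite nested words are defined as in Definition 2.1, with the positive integers as positions. For a Büchi MNWA, an annotation is accepting if it satisfies (A1)–(A4) and has $q_i\in F$ for infinitely many $i$.

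Let $\mathrm{EMSO}^\infty$ be the extension of EMSO in which the kernel may use the quantifier $\exists^\infty$, meaning "there are infinitely many". Bollig showed that Büchi 2VPA, Büchi 2NWA, and $\mathrm{EMSO}^\infty$ define the same languages [4, Section 6].

Definition 3.3 only involves finite sets of positions. So it applies to infinite words, and Lemma 3.5 and Claim 4.5 remain valid.

**Proposition 6.1.** *Proposition 4.1 also holds for Büchi MNWA and infinite nested words.*

*Proof.* Use blocks of length $L$. We first show that a layout exists.

For each $n$, run the procedure of Claim 4.6 on the first $n$ blocks. This gives each of them a *status*: non-separator, or separator with a specified keeper. Each block has finitely many possible statuses. By compactness, there is an assignment of statuses to all blocks that agrees, on any given finite set of blocks, with the $n$-th assignment for infinitely many $n$.

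Let $B$ be a non-separator in this limit assignment. Choose $n$ such that all blocks at distance at most $D+1$ from $B$ in $H$ are among the first $n$ and have their limit status in the $n$-th assignment. The piece of $B$ in the $n$-th assignment lies within distance $D$ of $B$. All its neighbors are therefore separators in both assignments, with the same keepers. So it is also the piece of $B$ in the limit, and it satisfies (L1) and (L2).

The marking and the map $g$ are now defined as before, and they yield an annotation $\sigma'$ that satisfies (A1)–(A4). It agrees with $\sigma$ on the separators. Each piece is finite, and by the choice in Step 3, $\sigma'$ has at least as many final states on it as $\sigma$. Since $\sigma$ visits $F$ infinitely often, so does $\sigma'$. ∎

**Theorem 6.2.** *For a set $\mathcal L$ of infinite nested words over a 2-stack alphabet, the following are equivalent:*

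1. *$\mathcal L$ is recognized by a Büchi 2VPA.*
2. *$\mathcal L$ is $\mathrm{EMSO}^\infty$-definable.*
3. *$\mathcal L$ is defined by a sentence $\exists X\,(\forall x\,\chi\wedge\exists^\infty x\,\chi')$, where $\chi$ and $\chi'$ are view formulas.*

*The bounds on radius and sparsity from Theorem 4.2 hold as well.*

*Proof.* Only the implication from (1) to (3) is new. Define $\chi$ as in the proof of Theorem 4.2, and let $\chi'(x)$ say that the second component of the value of $g$ at $x$ lies in $F$. A marking satisfies the kernel iff $g$ produces an accepting annotation from it. By Proposition 6.1, every accepted word has a $d$-sparse marking of this kind. ∎

## 7. Open Problems

The main remaining question is whether one set variable, or any fixed number of them, suffices for all automata with three or more stacks. Our method does not reach this case. There are bounded-degree expanders with three-page book embeddings [6], so no single function $f$ makes all 3-stack nested words $f$-decomposable. On the negative side, Balliu et al. [3] argue against bounded advice on general graphs by assuming that exhaustive search needs exponential time. We do not regard this as evidence for our question, since a subexponential deterministic simulation of nondeterministic Turing machines has recently been announced [15].

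The translation in Corollary 4.3 runs in polynomial time but uses many individual variables. We do not know whether polynomial size can be achieved with one set variable and two individual variables at once.

Finally, Corollary 4.3 shortens only the innermost block of set quantifiers. It remains to determine whether the outer blocks can be shortened without adding alternations.
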